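\documentclass[aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\ev}{\mathbf e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{General cubic dimer with balanced gain and loss: Integrability, Hamiltonian structure and confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A phase-invariant $\PT$-symmetric Schr\"odinger dimer with linear and cubic terms has sixteen real coefficients. Its integrability has been known for particular families. We prove that the entire class, nonlinear gain and loss included, is integrable by quadratures: a change of time turns the dimer into a linear system $\xi'=M\xi+b$ on a three-dimensional cone. The equations for the Stokes vector have a globally smooth Hamiltonian (Nambu) form if and only if this system has no fixed point in the cone, or $\det M=\tr M=0$. A nonlinearity keeps all trajectories bounded, whatever the linear gain, loss and coupling, if and only if $M$ has no eigenvector in the cone. For the cross-gradient and straight-gradient dimers we obtain necessary and sufficient conditions of confinement at each value of the gain-loss coefficient. The restriction to cubic terms is essential, since a quintic dimer can carry the Lorenz attractor.
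\end{abstract}

\maketitle

\section{Introduction}

A Schr\"odinger dimer is a pair of coupled equations for two complex amplitudes,
\be
i\dot u=F(u,v),\qquad i\dot v=G(u,v). \label{dimer}
\ee
We take $F$ and $G$ to be polynomials in $u,v,u^*,v^*$, and call the dimer cubic if their degree is at most three. Systems of this kind describe light in two adjacent waveguides and condensates in double-well traps \cite{KYZ}.

Two symmetries will be assumed. The first is phase invariance: multiplying $u$ and $v$ by $e^{i\phi}$ multiplies $F$ and $G$ by the same factor. The second is the parity-time ($\PT$) symmetry, which expresses the balance of gain and loss. It requires $(v^*(-t),u^*(-t))$ to be a solution together with $(u(t),v(t))$, that is,
\be
G(u,v)=[F(v^*,u^*)]^*. \label{PT}
\ee

The best studied example is the standard dimer, $F=-v+i\gamma u-|u|^2u$. Its two integrals were found in \cite{Ramezani}, its unbounded solutions were analysed in \cite{KPT,PS,BJF}, and its Hamiltonian formulation was given in \cite{B}. (See \cite{Hesketh} for a recent treatment.) Another solvable dimer appeared in \cite{BG}.

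Barashenkov, Pelinovsky and Dubard \cite{BPD} embedded these models in two four-parameter families. Their cross-gradient dimers are
\be
i\dot u+v-i\gamma u=\frac{\partial W}{\partial v^*},\qquad
i\dot v+u+i\gamma v=\frac{\partial W}{\partial u^*}, \label{cg}
\ee
where $\gamma>0$ and
\[
W=\alpha_1(|u|^2+|v|^2)^2+\alpha_2|u|^2|v|^2+\alpha_3(u^*v+uv^*)(|u|^2+|v|^2)+\alpha_4(u^*v+uv^*)^2 .
\]
In the straight-gradient dimers the two right-hand sides are interchanged and the coefficients of $W$ are denoted $\beta_1,\dots,\beta_4$. These authors established the integrability of the two families and constructed canonical variables. They also found sufficient conditions for all trajectories to be bounded at any $\gamma$, an effect they termed $\PT$-symmetry restoration.

In both families the nonlinearity derives from a potential. Outside this setting, results have been obtained model by model. Dimers with cubic gain and loss were introduced in \cite{MMK}, and integrals for a family with purely dissipative nonlinearity were constructed in \cite{Karthiga}. Barashenkov, Smuts and Chernyavsky \cite{BSC} solved two power-conserving dimers with cross-stimulated gain and loss. Further special cases were catalogued in \cite{XKS}.

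Our first aim is to prove that no potential is needed. The two symmetries alone make {\it every} cubic dimer integrable by quadratures. Some of these dimers have attractors, and we determine exactly which ones retain a global Hamiltonian structure. Our second aim is to replace the sufficient conditions of symmetry restoration with a necessary and sufficient one that covers all cubic nonlinearities.

Two earlier ideas are used. In \cite{BPD} the straight-gradient equations were made linear by taking the total power as the independent variable; our change of time extends that step. The passage from a reversible system to a flow on a region with boundary is familiar from the local theory of reversible vector fields \cite{Teixeira}.

The paper is organised as follows. Section \ref{general} derives a normal form of the dimer, and section \ref{phase} solves it in the cubic case. The Hamiltonian dimers are classified in section \ref{ham} and the confining ones in section \ref{conf}. Section \ref{quintic} deals with quintic terms, section \ref{appl} treats an optical coupler, and section \ref{concl} collects the results.

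\section{General $\PT$-symmetric dimer}
\label{general}

We work with the Stokes variables
\[
X=u^*v+uv^*,\quad Y=i(u^*v-uv^*),\quad Z=|u|^2-|v|^2,\quad R=|u|^2+|v|^2 .
\]
The substitution $(u,v)\to(v^*,u^*)$ reverses $Z$ and preserves the vector $\xi=(X,Y,R)$. Since
\be
Z^2=q(\xi),\qquad q(\xi)\equiv R^2-X^2-Y^2, \label{q}
\ee
the values of $\xi$ fill the closed convex cone
\[
K=\{\xi:\ R\ge\sqrt{X^2+Y^2}\}.
\]
Its interior is denoted $K^\circ$. The pair $(\xi,Z)$ determines $(u,v)$ up to a common phase.

By phase invariance, each monomial in $F$ is $u$ or $v$ times a product of factors $|u|^2$, $|v|^2$, $u^*v$, $uv^*$. These factors are linear in $X,Y,Z,R$. All powers of $Z$ can then be removed, without raising the degree, by means of the identities
\be
Zu=Ru-(X+iY)v,\qquad Zv=(X-iY)u-Rv. \label{ident}
\ee
Hence $F=P(\xi)u+S(\xi)v$ with complex polynomials $P$ and $S$, and \eqref{PT} gives $G=P^*v+S^*u$.

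This representation is unique. Indeed, if $Pu+Sv\equiv0$, then also $Pv^*+Su^*\equiv0$, and the determinant of these two equations is $Z\not\equiv0$.

Writing $2P=f_0+if_3$ and $2S=f_2-if_1$, we arrive at
\be
\begin{split}
2i\dot u&=(f_0+if_3)\,u+(f_2-if_1)\,v,\\
2i\dot v&=(f_0-if_3)\,v+(f_2+if_1)\,u .
\end{split} \label{nf}
\ee
Thus the dimers of degree at most $2n+1$ correspond one-to-one to quadruples of real polynomials $f_0(\xi),\dots,f_3(\xi)$ of degree at most $n$.

Equations \eqref{nf} give
\[
\frac{d}{dt}(2uv^*)=(f_1+if_2)Z,\quad
\frac{d|u|^2}{dt}=f_3|u|^2-\frac{f_1X+f_2Y}{2},\quad
\frac{d|v|^2}{dt}=-f_3|v|^2+\frac{f_1X+f_2Y}{2}.
\]
Since $2uv^*=X+iY$, these can be written in terms of the vector field $f=(f_1,f_2,f_3)$ as
\be
\dot\xi=Z\,f(\xi),\qquad \dot Z=\tfrac12 f\cdot\nabla q . \label{stokes}
\ee
The function $f_0$ enters only the phases:
\be
\frac{d\arg u}{dt}=-\frac{f_0}{2}+\frac{f_1Y-f_2X}{2(R+Z)},\qquad
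\frac{d\arg v}{dt}=-\frac{f_0}{2}+\frac{f_1Y-f_2X}{2(R-Z)}. \label{args}
\ee
At least one of these formulas applies at each point with $R>0$. A solution of \eqref{stokes} therefore yields $u$ and $v$ by a quadrature.

\section{Phase space of cubic dimer}
\label{phase}

For a cubic dimer the four polynomials have degree at most one, which leaves sixteen coefficients. In particular,
\be
f(\xi)=M\xi+b. \label{affine}
\ee
The real $3\times3$ matrix $M$ is set by the cubic terms and the vector $b$ by the linear terms. Both are arbitrary. The cross-gradient and straight-gradient dimers have, respectively,
\begin{align}
f&=\big(0,\ -2+2\alpha_3X+4\alpha_1R,\ 2\gamma-\alpha_2Y\big), \label{fcg}\\
f&=\big(-\beta_2Y,\ -2+(\beta_2+4\beta_4)X+2\beta_3R,\ 2\gamma\big). \label{fsg}
\end{align}

\subsection{Exact linearisation}

Consider the auxiliary system $\eta'=M\eta+b$, where the prime stands for $d/ds$. We call its solutions {\it orbits} and keep the word {\it trajectory} for the dimer. The orbit through $\xi_0$ is
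\be
\eta(s;\xi_0)=e^{sM}\xi_0+\int_0^s e^{rM}b\,dr. \label{orbit}
\ee
It is a finite sum of terms $s^ke^{\lambda s}$ with constant vector coefficients.

Given a trajectory with $\xi(0)=\xi_0$, let $s(t)=\int_0^tZ\,dt$. The functions $\xi(t)$ and $\eta(s(t);\xi_0)$ solve the same linear equation $\dot\xi=Z(t)(M\xi+b)$ with the same initial value. Therefore
\be
\xi(t)=\eta(s(t);\xi_0),\qquad Z(t)=\dot s(t). \label{sol}
\ee
This holds whether or not $Z$ changes sign. Letting $Q(s)=q(\eta(s;\xi_0))$, we obtain from \eqref{q} and \eqref{stokes}
\be
\ddot s=\tfrac12Q'(s),\qquad \dot s^2=Q(s),\qquad t=\pm\int\frac{ds}{\sqrt{Q(s)}}. \label{newton}
\ee
Equations \eqref{orbit}--\eqref{newton} and \eqref{args} constitute the general solution.

According to \eqref{newton}, $s$ is the position of a particle of zero energy in the potential $-Q/2$. Unless it is at rest, the particle moves in the closure of a maximal interval on which $Q>0$. It is reflected at a simple zero of $Q$ and takes infinite time to approach a multiple zero. If no zero lies ahead, $|s|$ tends to infinity. Note also that a bounded half-orbit \eqref{orbit} tends to a point or an ellipse, because $M$ has at most one pair of imaginary eigenvalues. Along a bounded trajectory, then, $\xi(t)$ is periodic or approaches a point or an ellipse.

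\subsection{First integrals}
\label{integrals}

Suppose a function $\tau(\xi)$ satisfies $f\cdot\nabla\tau=1$, and let
\be
\Phi(\xi)=\eta(-\tau(\xi);\xi). \label{Phi}
\ee
The Jacobian matrix of $\Phi$ is $e^{-\tau M}(I-f\,\nabla\tau^T)$, and its kernel is spanned by $f$. The components of $\Phi$ are therefore conserved, and two of them are independent.

An elementary $\tau$ is available whenever $f\not\equiv0$. In what follows, $\ell$ is a row vector.

(a) If $b\notin\ran M$, choose $\ell$ with $\ell M=0$ and $\ell b=1$. Then $\tau=\ell\xi$.

(b) If $M$ has an eigenvalue $\lambda\ne0$ with a left eigenvector $\ell$, then $\tau=\re[\lambda^{-1}\ln(\ell f)]$.

(c) Otherwise $f=M(\xi-\xi_*)$, where $M^r\ne0$ and $M^{r+1}=0$ for some $r\ge1$. Choose $\ell$ with $\ell M^r\neq0$. Then $\tau=\ell M^{r-1}(\xi-\xi_*)/\ell M^r(\xi-\xi_*)$.

If $f\equiv0$, the vector $\xi$ itself is conserved.

In summary, {\it every phase-invariant $\PT$-symmetric cubic dimer is integrable by quadratures and has two independent elementary first integrals.} In cases (b) and (c) these integrals may be singular or multivalued. We now determine when regular ones can be found.

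\section{Hamiltonian structure of cubic dimer}
\label{ham}

The canonical formulations in \cite{B,BSC}, and those of the generic straight-gradient dimer in \cite{BPD}, concern the Stokes vector. Three of the canonical variables are functions of this vector, while the fourth is defined by integration along trajectories. We also work with the Stokes vector, but require the structure to be smooth and single-valued everywhere.

We call the dimer {\it globally Hamiltonian} if there are functions $J$, $H$ and $\rho$, of class $C^\infty$ near $K$, such that
\be
\rho f=\nabla J\times\nabla H,\qquad \rho>0\quad\text{on }K. \label{nambu}
\ee
This is Nambu's form \cite{Nambu} with a multiplier. (For the global problem on general three-manifolds, see \cite{EA}.) Given \eqref{nambu}, define, for functions $A$ and $B$ of $\xi$,
\[
\{A,B\}=\frac Z\rho\,\nabla A\cdot(\nabla J\times\nabla B),\qquad
\{Z,B\}=\frac1{2\rho}\,\nabla q\cdot(\nabla J\times\nabla B).
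\]
The second formula follows from the first and \eqref{q}. Where $Z\ne0$, the Jacobi identity amounts to the orthogonality of $Z\rho^{-1}\nabla J$ to its curl, which is automatic. It extends to $Z=0$ by continuity. Equations \eqref{stokes} become
\[
\dot\xi=\{\xi,H\},\qquad \dot Z=\{Z,H\},
\]
and $J$ is a Casimir function. Both $H$ and $J$ are smooth integrals on the whole $(u,v)$ space.

\subsection{Zero of $f$ in the cone}

Assume \eqref{nambu} and let $f(\xi_*)=0$ with $\xi_*\in K$. The identity $\nabla\cdot(\rho f)=0$ at $\xi_*$ gives $\tr M=0$. Differentiating $f\cdot\nabla J=f\cdot\nabla H=0$, we also find $M^T\nabla J=M^T\nabla H=0$ at $\xi_*$. If $M$ were invertible, both gradients would vanish there. The derivative of \eqref{nambu} would then give $\rho M=0$, a contradiction. Hence
\be
\det M=\tr M=0. \label{traceless}
\ee

When $\xi_*\in K^\circ$, this obstruction does not depend on our definition. The zero then represents a stationary mode $e^{-i\Lambda t}(u_*,v_*)$ with $Z_*\ne0$, which is a fixed point of the time-$T$ map for some $T>0$. Its multipliers are $1$ and $e^{TZ_*\lambda_j}$, where $\lambda_{1,2,3}$ are the eigenvalues of $M$. If the dimer preserves any symplectic form on the $(u,v)$ space, the four numbers $0,\re\lambda_1,\re\lambda_2,\re\lambda_3$ must be symmetric about zero. Then $\tr M=0$, and an odd number of the $\re\lambda_j$ vanish, so that $\det M=0$.

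\subsection{Entire and polynomial integrals}
\label{easy}

If $f\ne0$ on $K$, it suffices to find two smooth integrals $J,H$ whose gradients are independent throughout $K$. The vector $\nabla J\times\nabla H$ is then a nonvanishing multiple of $f$, and we fix its sign by the sign of $H$. In looking for such a pair we are free to change coordinates and to replace $f$ with $-f$.

When $b\notin\ran M$, case (a) of section \ref{integrals} supplies the pair. Here \eqref{Phi} is an entire map of rank two onto the plane $\ell\xi=0$. This covers all straight-gradient dimers.

When $b\in\ran M$ and \eqref{traceless} holds, there is a linear integral $J=\ell\xi$, with $\ell M=0$. On the planes $J=\mathrm{const}$ the field $f$ has zero divergence, and hence a quadratic stream function $H$. This gives \eqref{nambu} with constant $\rho$, whether or not $f$ vanishes in $K$. The cross-gradient dimers satisfy \eqref{traceless}.

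It remains to consider fields that have zeros, none of them in $K$. Placing the origin at a zero, we have $w'=Mw$, and $K$ becomes a closed convex set disjoint from $\ker M$. If $M$ has rank one, two linear forms annihilating $\ran M$ serve as $J$ and $H$. For ranks three and two we fix a smooth function $g$ on the real line such that
\[
g>0,\qquad \frac{dg}{dh}>0,\qquad g(h)=h\ \text{ for }h\ge1 .
\]

\subsection{Isolated zero outside the cone}
\label{rank3}

Let $M$ be invertible. There are three possibilities.

{\it Node or focus.} The real parts of the eigenvalues have the same sign, which we take to be positive. By Lyapunov's theorem there are linear coordinates in which $|w|'>0$ for $w\ne0$. Each $w\neq 0$ is then uniquely of the form
\be
w=e^{\tau M}\mathbf n,\qquad|\mathbf n|=1, \label{polar}
\ee
and $(\tau,\mathbf n)$ are smooth coordinates with $\tau'=1$ and $\mathbf n'=0$. The matrix $M$ has a real eigenline, each half of which is an orbit. Being convex and not containing the origin, $K$ misses one of the halves. Hence $\mathbf n$ omits a point of the sphere on $K$, and the stereographic projection from that point provides $(J,H)$.

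{\it Saddle.} The real parts are nonzero and differ in sign. Reversing $f$ if necessary, we have
\be
y'=Ly,\qquad z'=-\lambda z, \label{saddle}
\ee
where $y\in\mathbb R^2$, $\lambda>0$, and the eigenvalues of $L$ have positive real parts. The convex set $K\cap\{y=0\}$ does not meet $z=0$, so we may assume $z>0$ on it. For $y\ne0$, write $y=e^{\tau L}\mathbf n$ as in \eqref{polar}. Then $\mathbf n$ and $h=ze^{\lambda\tau}$ are conserved. We scale the coordinates so that $K$ misses the box $|y|\le1$, $|z|\le1$.

On the complement of the box and of the half-axis $\{y=0,\ z\le0\}$, define
\be
\Psi=
\begin{cases}
\exp(\lambda^{-1}L\ln z)\,y, & |y|<1,\ z>1,\\
\exp(\lambda^{-1}L\ln g(h))\,\mathbf n, & \text{elsewhere}.
\end{cases} \label{glue}
\ee
Both expressions are conserved. The two regions meet only along the wall $|y|=1$, $z>1$. Near the wall we have $h>1$, and the expressions coincide. The first has an invertible derivative in $y$, and the second is a local diffeomorphism in $(h,\mathbf n)$. The two components of $\Psi$ are the required integrals.

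{\it Imaginary pair.} Here $y'=i\omega y$ and $z'=-\lambda z$, with complex $y$, $\omega>0$ and real $\lambda\ne0$. We separate $K$ from the origin by a plane and rotate $y$, so that $K$ lies in a half-space $k\re y+cz>1$ with $k\ge0$. For $\re y>0$, let
\[
h=z\exp(\lambda\omega^{-1}\arg y),\qquad|\arg y|<\pi/2 .
\]
If $c=0$, take $J=|y|$ and $H=h$. Otherwise rescale $z$ to make $c=e^{-\pi|\lambda|/\omega}$, and define in the half-space
\[
J+iH=
\begin{cases}
y\exp(i\omega\lambda^{-1}\ln z), & \re y\le0,\\
|y|\exp(i\omega\lambda^{-1}\ln g(h)), & \re y>0 .
\end{cases}
\]
In the first region and near the interface we have $z>e^{\pi|\lambda|/\omega}$. Hence $h>1$ next to the interface, and the two expressions agree there. Each is conserved and has rank two.

\subsection{Line of zeros outside the cone}

Let $M$ have rank two, and let $J$ be the linear integral. By section \ref{easy} we may assume $\tr M\ne0$. There are again three possibilities.

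{\it Node or focus.} The zero eigenvalue is simple, and the other two have real parts of the same sign. We use \eqref{polar} in the invariant plane of these two eigenvalues. The projection of $K$ on this plane is convex and misses the origin, so it omits a ray from the origin. On the plane cut along this ray the polar angle of $\mathbf n$ has a single-valued branch, which we take as $H$.

{\it Saddle.} The equations are $J'=0$ and \eqref{saddle}, now with scalar $y$. As before, we may assume $z>0$ on $K\cap\{y=0\}$. The set $K$ is closed and misses the $J$-axis. After dividing $y$ and $z$ by a sufficiently small smooth positive function of $J$, it also misses the region $|y|\le1$, $|z|\le1$. This rescaling leaves the equations unchanged, and \eqref{glue} gives $H=\Psi$.

{\it Jordan block.} The equations are $J'=0$, $p'=J$, $z'=\lambda z$, and $K$ misses the line $J=z=0$. We have the integrals
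\[
H_0=p-\lambda^{-1}J\ln|z|,\qquad h=ze^{-\lambda p/J}.
\]
If $z\ne0$ on $K$, take $H=H_0$. If $J\ne0$ on $K$, take $H=h$. Otherwise we choose the signs of the coordinates so that $K$ contains a point with $z=0$, $J>0$ and a point with $J=0$, $z>0$. By convexity, $K$ then misses the quadrant $J\le0$, $z\le0$. Outside this quadrant, let
\[
H=
\begin{cases}
H_0,& J\le0,\\
-\lambda^{-1}J\ln[\varepsilon\, g(h/\varepsilon)],& J>0,
\end{cases}
\qquad \varepsilon=e^{-1/J^2}.
\]
Near any point with $J=0$ and $z>0$, the second line has $h/\varepsilon>1$ and reduces to $H_0$. So $H$ is smooth. It is independent of $J$, because $\partial H/\partial p=1$ for $J\le0$ and $\partial H/\partial z\ne0$ for $J>0$.

This exhausts the cases. To summarise, {\it a cubic dimer is globally Hamiltonian if and only if either $M\xi+b$ has no zero in $K$, or $\det M=\tr M=0$.}

\section{Trajectory confinement and $\PT$-symmetry restoration}
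\label{conf}

We say that a dimer is {\it confining} if all its trajectories are bounded. We say that an orbit {\it escapes} if, on some half-line of $s$, it is unbounded and stays in $K^\circ$.

A dimer is confining exactly when no orbit escapes. Indeed, if $\xi(t)$ is unbounded, then $\eta$ is unbounded on the interval $Q>0$ to which the particle \eqref{newton} is restricted, and so the orbit escapes. Conversely, take initial data on an escaping half-orbit, and choose the sign of $Z$ so that $s$ moves towards the infinite end. The particle meets no zero of $Q$ and covers the whole half-line.

\subsection{General cubic dimer}

Suppose an orbit escapes as $s\to+\infty$. (For $s\to-\infty$, replace $f$ with $-f$.) We isolate its dominant terms, as is done in the termination analysis of linear loops \cite{Tiwari}. Let $\mu$ be the largest real part of the exponents present in $\eta$, and $k$ the highest power of $s$ that accompanies it. Since $\eta$ is unbounded, either $\mu>0$, or $\mu=0$ and $k\ge1$. The matrix $M$ has at most one complex pair of eigenvalues, so
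\be
s^{-k}e^{-\mu s}\eta(s)=\ev+\re(\mathbf c\,e^{i\omega s})+o(1), \label{dominant}
\ee
where $\omega>0$, $\ev$ is real, and $\ev$ and $\mathbf c$ are not both zero.

The left-hand side lies in the closed cone $K$. By periodicity, both vectors $\ev\pm\re(\mathbf c\,e^{i\omega s})$ lie in $K$ for all $s$, and convexity gives $\ev\in K$. Furthermore $\ev\ne0$, for otherwise $K$ would contain a line. Comparing the coefficients of $s^ke^{\mu s}$ in $\eta'=M\eta+b$, we obtain $M\ev=\mu\ev$. An escape thus requires an eigenvector in $K$.

Conversely, let $M\ev=\mu\ev$ with $0\neq\ev\in K$, and pick any $\eta_0\in K^\circ$. If $\mu\ne0$, the choice $b=-M\eta_0$ produces the escaping orbit $\eta_0+e^{\mu s}\ev$. If $\mu=0$, the choice $b=\ev-M\eta_0$ produces the escaping orbit $\eta_0+s\ev$.

We conclude that {\it a cubic nonlinearity confines all trajectories for every $\PT$-symmetric linear part if and only if $M$ has no eigenvector in $K$.} This condition is open in $M$. The restoration therefore survives all small cubic perturbations that respect the two symmetries, including nonlinear gain and loss.

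Next we fix $b$ and assume that $M$ has no eigenvector on the boundary of $K$. If there is no eigenvector in $K^\circ$ either, the dimer is confining. If there is one with $\mu\ne0$, we add $e^{\mu s}\ev$ to a polynomial solution of $\eta'=M\eta+b$. The resulting orbit escapes with $Q\sim q(\ev)e^{2\mu s}$. The integral in \eqref{newton} converges, so the power blows up in finite time.

In the remaining case the eigenvectors in $K^\circ$ belong to $\ker M$. The kernel is a line, because a plane through the origin that meets $K^\circ$ contains boundary rays of $K$. Let $\ev\in K^\circ$ span it. Let $d$ be the algebraic multiplicity of the zero eigenvalue, and $b_0$ the spectral projection of $b$ on the generalised kernel. By \eqref{dominant}, an escape occurs exactly when the polynomial part of some orbit grows in the direction of $+\ev$.

If $b\in\ran M$, this polynomial part is constant for $d=1$, and can be made equal to $s\ev+\mathrm{const}$ for $d\ge2$. If $b\notin\ran M$, its leading term is always $s^dM^{d-1}b_0/d!$, a nonzero multiple of $s^d\ev$. For odd $d$ this term points along $+\ev$ at one end of the $s$-axis.

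In summary, {\it if $M$ has no eigenvector on the boundary of $K$, the dimer is confining exactly in the following cases: (a) $M$ has no eigenvector in $K^\circ$; (b) the only eigendirection $\ev$ in $K^\circ$ has eigenvalue zero, and either $d=1$ and $b\in\ran M$, or $d=2$ and $Mb_0$ is a negative multiple of $\ev$.}

When an eigenvector lies on the boundary, the outcome depends on the lower-order terms of $Q$. We now include these cases for the two families of \cite{BPD}, with $\gamma>0$ fixed.

\subsection{Cross-gradient dimer}

According to \eqref{fcg}, $X$ is an arbitrary constant, and
\[
Y'=c+4\alpha_1R,\qquad R'=2\gamma-\alpha_2Y,\qquad c=2\alpha_3X-2 .
\]
If $\alpha_1\alpha_2>0$, the orbits are ellipses or points. If $\alpha_1\ne0$ and $\alpha_2=0$, then $Y$ is quadratic in $s$ and $R$ is linear, so no orbit escapes. If $\alpha_1\alpha_2<0$, we have a saddle whose asymptotic directions satisfy $(Y/R)^2=-4\alpha_1/\alpha_2$. There is an escape when this ratio is below 1, and none when it exceeds 1.

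On the borderline, let $a=4\alpha_1=-\alpha_2\ne0$. Then
\[
R+Y=-\frac{2\gamma+c}{a}+Ae^{as},\qquad R-Y=\frac{2\gamma-c}{a}+Be^{-as}.
\]
In $K^\circ$ both expressions are positive and their product exceeds $X^2$. An escape with $R+Y\to\infty$ is possible exactly when $(2\gamma-c)/a\ge0$. (In the case of equality, take $AB>X^2$.) Likewise, an escape with $R-Y\to\infty$ is possible exactly when $(2\gamma+c)/a\le0$. Both are excluded if and only if $c\,\mathrm{sign}\,a>2\gamma$. This holds for all $X$ precisely when $\alpha_3=0$, $a<0$ and $\gamma<1$.

Next, let $\alpha_1=0$ and $\alpha_2\ne0$. For $c\neq0$ we have $Y\sim cs$ and $R\sim-\frac12\alpha_2cs^2$, so the orbit escapes exactly when $\alpha_2c<0$. For $c=0$, an orbit with constant $Y\ne2\gamma/\alpha_2$ escapes. Confinement thus means $\alpha_2c>0$ for all $X$, that is, $\alpha_3=0$ and $\alpha_2<0$.

Finally, if $\alpha_1=\alpha_2=0$, the orbits are straight lines, and some of them escape exactly when $|c|\le2\gamma$. This is excluded for all $X$ precisely when $\alpha_3=0$ and $\gamma<1$.

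To summarise, {\it the cross-gradient dimer is confining if and only if one of the following holds:}
\be
\begin{array}{ll}
\text{(a)}& \alpha_1(4\alpha_1+\alpha_2)>0;\\
\text{(b)}& \alpha_1=\alpha_3=0,\quad \alpha_2<0;\\
\text{(c)}& \alpha_3=0,\quad \alpha_2=-4\alpha_1\ge0,\quad \gamma<1 .
\end{array} \label{cgiff}
\ee
Condition (a) is the union of the sufficient conditions of \cite{BPD}. Condition (b) gives an additional family that restores the symmetry for all $\gamma$.

\subsection{Straight-gradient dimer}

Let $\delta=\beta_2+4\beta_4$. Since $R'=2\gamma$ in \eqref{fsg}, we follow \cite{BPD} and parametrise the orbits by $R$:
\[
2\gamma\frac{dX}{dR}=-\beta_2Y,\qquad 2\gamma\frac{dY}{dR}=\delta X+2\beta_3R-2 .
\]
An orbit escapes if and only if $X^2+Y^2<R^2$ for all large $R$.

Assume first that $\beta_2\delta\ne0$, and let $\sigma=2\beta_3/\delta$. Then
\[
X=-\sigma R+\frac2\delta+x(R),\qquad 4\gamma^2\frac{d^2x}{dR^2}+\beta_2\delta\,x=0 .
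\]
An exponentially growing $x$ rules out an escape. Any other $x$ either decays or oscillates about zero, so there is no escape for $|\sigma|>1$. For $|\sigma|<1$ the orbit with $x=0$, on which $Y$ is constant, escapes.

For $|\sigma|=1$, the inequality $|X|<R$ requires $4\beta_3/\delta^2+\sigma x>0$. If $\beta_3<0$, this fails at arbitrarily large $R$. If $\beta_3>0$, the orbit with $x=0$ has $Q=8\beta_3R/\delta^2+\mathrm{const}$ and escapes.

If $\delta=0$ and $\beta_2\ne0$, then $X$ is a polynomial in $R$ of degree two or three, and there is no escape. If $\beta_2=0$ and $\beta_3\ne0$, then $Y$ is quadratic, with the same conclusion. If $\beta_2=\beta_3=0$, then $X$ is constant and $Y$ is linear, and an escape is possible exactly when $|\delta X-2|\le2\gamma$. This is excluded for all $X$ precisely when $\beta_4=0$ and $\gamma<1$.

In summary, {\it the straight-gradient dimer is confining if and only if one of the following holds:}
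\be
\begin{array}{ll}
\text{(a)}& \beta_2\ne0,\ \text{and either }\ 2\beta_3>|\beta_2+4\beta_4|\ \text{ or }\ 2\beta_3\le-|\beta_2+4\beta_4|;\\
\text{(b)}& \beta_2=0,\quad \beta_3\ne0;\\
\text{(c)}& \beta_2=\beta_3=\beta_4=0,\quad \gamma<1 .
\end{array} \label{sgiff}
\ee
The dimers with $\beta_2\ne0$ and $2\beta_3=-|\beta_2+4\beta_4|\ne0$ restore the symmetry for all $\gamma$ and lie outside the sufficient conditions of \cite{BPD}.

\section{Quintic dimer}
\label{quintic}

The normal form \eqref{nf} realises every quadratic vector field $f$ by a dimer of degree at most five. Take $f_0=0$ and
\[
f=\Big(10(Y-X),\ \ X(28-R+R_0)-Y,\ \ XY-\tfrac83(R-R_0)\Big).
\]
This is the Lorenz field with its classical parameters, translated by $R_0$ along the axis of the cone. Tucker \cite{Tucker} proved that the Lorenz system with these parameters has a robust strange attractor.

For large $R_0$, a compact forward-invariant neighbourhood of the attractor lies in $K^\circ$. On the sheet $Z>0$ above this neighbourhood, equations \eqref{stokes} reduce to $\dot\xi=\sqrt{q(\xi)}\,f(\xi)$, and the factor $\sqrt q$ lies between two positive constants. The Stokes vector therefore follows the Lorenz orbits, with only its speed altered. Thus {\it a phase-invariant $\PT$-symmetric quintic dimer can have a strange attractor.}

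\section{A note on applications}
\label{appl}

Consider a coupler with self- and cross-phase modulation, nonlinear gain and loss, and a power-dependent coupling:
\be
\begin{split}
i\dot u+(1+\kappa R)v+(\chi_1|u|^2+\chi_2|v|^2)u&=\phantom{-}i(\gamma+\gamma_1|u|^2+\gamma_2|v|^2)u,\\
i\dot v+(1+\kappa R)u+(\chi_1|v|^2+\chi_2|u|^2)v&=-i(\gamma+\gamma_1|v|^2+\gamma_2|u|^2)v .
\end{split} \label{coupler}
\ee
For $\kappa=0$, this family contains the standard dimer and the dimers of \cite{MMK,Karthiga,BSC}. Using \eqref{ident}, we find that its orbits satisfy
\[
(X+iY)'=\zeta(X+iY)-2i(1+\kappa R),\qquad R'=2\gamma+2\gamma_1R,
\]
where $\zeta=\gamma_1-\gamma_2+i(\chi_1-\chi_2)$.

An eigenvector in $K$ has $R\ne0$. Its eigenvalue must then be $2\gamma_1$, and its components obey $(2\gamma_1-\zeta)(X+iY)=-2i\kappa R$. Hence the nonlinearity in \eqref{coupler} confines all trajectories for every linear part if and only if
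\[
4\kappa^2>(\gamma_1+\gamma_2)^2+(\chi_1-\chi_2)^2 .
\]
If the opposite strict inequality holds and $\gamma_1\ne0$, some inputs blow up at a finite distance, whatever the value of $\gamma$.

When $\gamma_1\zeta\ne0$, the matrix $M$ is invertible and the zero of $f$ has $R_*=-\gamma/\gamma_1$. The coupler is then globally Hamiltonian if and only if $|\zeta|R_*<2|1+\kappa R_*|$. For $\kappa=\gamma_2=\chi_2=0$, the Hamiltonian structure is lost at the threshold where the asymmetric modes of \cite{MMK} appear.

\section{Conclusions}
\label{concl}

We have established the following results for phase-invariant $\PT$-symmetric dimers.

(1) Every cubic dimer reduces to the linear system $\xi'=M\xi+b$. It is integrable by quadratures and has two independent elementary integrals. This extends the integrability of the gradient families of \cite{BPD} to the full sixteen-parameter class.

(2) Its Stokes equations admit the globally smooth Hamiltonian form \eqref{nambu} if and only if $M\xi+b\ne0$ on $K$ or $\det M=\tr M=0$.

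(3) A cubic nonlinearity confines all trajectories for every linear part if and only if $M$ has no eigenvector in $K$. For a given linear part, confinement has been decided whenever no eigenvector lies on the boundary of $K$.

(4) For the cross-gradient and straight-gradient dimers, conditions \eqref{cgiff} and \eqref{sgiff} are necessary and sufficient for confinement, with all borderline cases included.

(5) Quintic dimers can have a strange attractor, so the solvability of the whole class stops at degree three.

Two questions are left open. The Hamiltonian structure in (2) governs the Stokes vector, with the common phase recovered by a quadrature; we have not determined when it lifts to a symplectic structure on the whole $(u,v)$ space. Also, outside the two gradient families, we have not listed the linear parts that remain confining when an eigenvector lies on the boundary of the cone.

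\end{document}
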